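# Néron blowups from their equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the structure theorem of Mayeux, Richarz and Romagny on Néron blowups of group schemes over an arbitrary base. It works directly with the local equations $tx_i=f_i$ and needs no noetherian approximation, associated graded rings or conormal sequences. It removes the finiteness hypotheses from the flatness and extension statements, and shows that the extension describing the exceptional divisor is always global and canonical. The connectedness statement needs a hypothesis that the original proof uses but the original statement omits. We give a counterexample without it.

## 1. The theorem

Let $S$ be a scheme and $S_0\subset S$ an effective Cartier divisor with ideal $\mathcal L$. For an $S$-scheme $T$, put $T_0=T\times_SS_0$. Call $T$ *admissible* if $T_0$ is an effective Cartier divisor on $T$, that is, if local equations of $S_0$ remain non-zero-divisors on $T$. Flat $S$-schemes are admissible.

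Let $G$ be an $S$-group scheme with unit $e$, and let $H\subset G_0$ be a closed subgroup scheme with unit $e_0\colon S_0\to H$. For admissible $T$, consider the group
$$F(T)=\{g\in G(T): g|_{T_0}\text{ factors through }H\}.$$

A sequence $f_1,\dots,f_n$ in a ring is *$H_1$-regular* if every relation $\sum h_if_i=0$ is a linear combination of the trivial relations $f_j\cdot f_i-f_i\cdot f_j=0$. This property is preserved by flat ring extensions. Regular sequences have it, by induction on $n$: in any relation $h_n$ lies in $(f_1,\dots,f_{n-1})$, so subtracting trivial relations makes $h_n=0$.

We say that $H$ is *regularly immersed* if its ideal in $G_0$ is locally generated by an $H_1$-regular sequence. This includes the classical notion. With $\mathcal C$ the conormal sheaf of $H$ in $G_0$, put
$$\mathcal E=e_0^*\mathcal C\otimes\mathcal L^{-1}|_{S_0},\qquad V=\operatorname{Spec}_{S_0}\operatorname{Sym}\mathcal E .$$
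Thus $V$ is the twisted normal bundle of $H$, restricted to the unit section.

**Theorem.**

1. The functor $F$ is represented by an admissible open subscheme $\mathcal G$ of the blowup of $G$ in $H$.
2. The map $\pi\colon\mathcal G\to G$ is affine and is an isomorphism over $S\setminus S_0$. Over $S_0$ it factors through a map $p\colon\mathcal G_0\to H$.
3. If $G$ is admissible, $H$ is regularly immersed and $H\to S_0$ has connected fibres, then $\mathcal G_0\to S_0$ has connected fibres.
4. If $G\to S$ and $H\to S_0$ are flat and $H$ is regularly immersed, then $\mathcal G\to S$ is flat, and it is (locally) of finite presentation if $G\to S$ is. If $G\to S$ and $H\to S_0$ are smooth, then $\mathcal G\to S$ is smooth.
5. If $\mathcal G\to S$ is flat, then its formation commutes with every admissible base change $S'\to S$, it is a group scheme, and $\pi$ is a homomorphism.
6. If $G\to S$ and $H\to S_0$ are flat and $H$ is regularly immersed, then $V$ is a vector bundle and there is a canonical exact sequence of $S_0$-group schemes
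$$1\to V\to\mathcal G_0\xrightarrow{p}H\to1 .$$
A lift of $H$ to a flat $S$-subgroup scheme of $G$ splits it canonically.

### Previous results

Over a discrete valuation ring the theory is classical; see [WW] and [BLR, §3.2]. For flat affine groups of finite type over such a ring, Duong, Hai and dos Santos, building on [WW], determine the kernel of $p$ and the action of $H$ on it [DHS, §§2.2–2.3].

Over a general base, the theorem is the main theorem of Mayeux, Richarz and Romagny [MRR, §1.2], up to the differences listed below. We know of no other proof in that generality. The survey [DMS] refers to the original sources for proofs. The multi-centred theory of [Ma] expressly leaves aside the results of [MRR] on the exceptional divisor.

### What is new

The main contribution is a simpler proof of the substantial parts, (3), (4) and (6).

| Step | In [MRR] | Here |
|---|---|---|
| Shape of $\mathcal G_0\to H$ | Twisted affine cone, $\operatorname{Sym}\cong\operatorname{gr}$ for regular immersions, splittings of the conormal sequence (2.5, 2.9) | Set $t=0$ in the equations |
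| Flatness | Local flatness criterion and noetherian approximation, including EGA IV 11.2.6 (2.15) | One Tor computation |
| Smoothness | Regularity of the immersion, flatness, then the fibre criterion (2.16) | Differentiate the equations |
| Group law on $\ker p$ | Diagram chase on the comultiplication (3.4, 3.5) | An affine-linear law with unit $0$ is addition |
| Globalization | Transversality to a flat lift of $H$ (2.9, 3.5) | The formula $(f-e^*f)/t$ |

The proof also gives more.

* In [MRR], the sequence in (6) is obtained only locally on $S_0$, unless $H$ has a flat lift. Here it is always global and canonical.
* Neither (6) nor the flatness in (4) needs a finite presentation or noetherian hypothesis.
* The conjugation action of $H$ on $V$ is the adjoint action, over any base (§6). In [MRR, Remark 3.6] this is only checked on examples.

**A necessary correction.** In [MRR], part (3) is stated without assuming that $G$ is admissible. In that form it is false, as we show in §6. The proof there invokes their Proposition 2.9, which assumes precisely that $G_0$ is a Cartier divisor on $G$. Every other assertion of their theorem is proved here under the original hypotheses or weaker ones.

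**Ingredients and credit.** The arguments for (1), (2) and (5) are the standard ones. Lemma 1 is a known presentation (compare [St, Tag 0BIQ]), and Lemma 2 is a known flatness criterion (compare [RG, Part II, 1.4.2.1]). We prove both in full. The device of normalizing the equations of $H$ at the unit, expanding in them and dividing by $t$ is used for conjugation in [DHS, §2.3]. We apply it to multiplication.

Apart from basic facts about schemes, flatness and Tor, the only result we quote is the Jacobian criterion, stated in §4.

## 2. Construction: parts (1), (2) and (5)

A *chart* is an affine open $\operatorname{Spec}B\subset G$ lying over an affine open $\operatorname{Spec}A\subset S$ on which $\mathcal L=tA$. We write $I\subset B$ for the ideal of $H$, so that $t\in I$. Let
$$B'=B[I/t]\subset B[1/t]$$
be the $B$-subalgebra generated by the fractions $f/t$ with $f\in I$.

**Proof of (1) and (2).** The ring $B'$ is the degree zero part of the localization of $\bigoplus_k I^k$ at $t$, placed in degree one. So $\operatorname{Spec}B'$ is the open subscheme $D_+(t)$ of the blowup. This open does not depend on the generator $t$ and is compatible with shrinking the chart. We obtain an open subscheme $\mathcal G$ of the blowup with $\pi^{-1}(\operatorname{Spec}B)=\operatorname{Spec}B'$. By construction,
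$$t\text{ is a non-zero-divisor in }B',\qquad B'[1/t]=B[1/t],\qquad IB'=tB'.$$
Hence $\mathcal G$ is admissible and (2) holds.

Let $R$ be an $A$-algebra without $t$-torsion, and let $\varphi\colon B\to R$ be an $A$-algebra map. An extension of $\varphi$ to $B'$ must be the restriction of the induced map $B[1/t]\to R[1/t]$. So it is unique, and it exists exactly when $\varphi(I)\subset tR$. By uniqueness, local extensions glue. Thus $\pi$ identifies $\mathcal G(T)$ with $F(T)$ for every admissible $T$. ∎

**Proof of (5).** The scheme $\mathcal G\times_SS'$ is flat over $S'$, hence admissible. An admissible $S'$-scheme $T$ is also admissible over $S$, and
$$\operatorname{Hom}_{S'}(T,\mathcal G\times_SS')=F(T).$$
This is the functor attached to the base change of $(G,H)$. Yoneda's lemma gives the base change assertion.

All finite powers of $\mathcal G$ over $S$, including $S$ itself, are flat and hence admissible. By Yoneda's lemma again, the subgroups $F(T)\subset G(T)$ make $\mathcal G$ a group scheme and $\pi$ a homomorphism. ∎

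## 3. Two lemmas

Suppose that $I=(t,f_1,\dots,f_n)$ on a chart. Put
$$r_i=f_i-tx_i,\qquad Q=B[x_1,\dots,x_n]/(r_1,\dots,r_n).$$
Then
$$Q[1/t]=B[1/t],\qquad Q/tQ=(B/I)[x_1,\dots,x_n].\tag{a}$$
The map $Q\to B'$ given by $x_i\mapsto f_i/t$ is surjective, and it is bijective after inverting $t$. Therefore
$$Q=B'\quad\text{as soon as $Q$ has no $t$-torsion.}\tag{b}$$

**Lemma 1.** *If $t$ is a non-zero-divisor in $B$ and $f_1,\dots,f_n$ is $H_1$-regular in $B/tB$, then $Q=B'$.*

*Proof.* Suppose that $tg=\sum h_ir_i$ in $B[x]$. Modulo $t$, the $h_i$ give a relation among the $f_i$ in $(B/tB)[x]$, which is a combination of trivial relations. These lift to trivial relations among the $r_i$. After subtracting the lifted combination, we may assume that $h_i=th_i'$ for all $i$. Cancelling $t$ gives $g=\sum h_i'r_i$. So $Q$ has no $t$-torsion, and (b) applies. ∎

**Lemma 2.** *Let $t$ be a non-zero-divisor on a ring $A$ and on an $A$-module $M$. If $M/tM$ is flat over $A/tA$ and $M[1/t]$ is flat over $A$, then $M$ is flat over $A$.*

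*Proof.* Choose an exact sequence $0\to R\to P\to M\to0$ with $P$ free. It stays exact modulo $t$, because $M$ has no $t$-torsion. It then stays exact after tensoring with any $A/tA$-module $N$, because $M/tM$ is flat. Thus $\operatorname{Tor}_1^A(M,N)=0$ for all such $N$.

Let $\mathfrak a\subset A$ be an ideal. Tensoring $0\to\mathfrak a\xrightarrow{t}\mathfrak a\to\mathfrak a/t\mathfrak a\to0$ with $M$ now shows that $M\otimes\mathfrak a$ has no $t$-torsion. The kernel of $M\otimes\mathfrak a\to M$ vanishes after inverting $t$, so it is zero. Hence $M$ is flat. ∎

## 4. Parts (3) and (4)

Suppose that $G$ is admissible and $H$ is regularly immersed. Call a chart with generators $f_i$ as in Lemma 1 *good*. Good charts cover $G$; away from $H$, take $n=1$ and $f_1=1$. On a good chart, Lemma 1 and (a) give
$$B'=B[x_1,\dots,x_n]/(f_i-tx_i)_i,\qquad B'/tB'=(B/I)[x_1,\dots,x_n].\tag{c}$$
In particular, $\pi$ is of finite presentation. Moreover, Zariski locally on $H$, the map $p$ is the projection from an affine space.

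**Proof of (3).** For $s\in S_0$, the map $\mathcal G_s\to H_s$ is open and surjective with connected fibres, by (c). A partition of $\mathcal G_s$ into two nonempty open sets would therefore induce such a partition of $H_s$. ∎

**Proof of (4).** In the first assertion, $G$ is flat, so (c) applies and gives the claim about finite presentation. On a good chart, $B'/tB'=(B/I)[x]$ is flat over $A/tA$, and $B'[1/t]=B[1/t]$ is flat over $A$. By Lemma 2, $B'$ is flat over $A$.

For smoothness we use the Jacobian criterion [BLR, §2.2, Proposition 7]:

> Let $X$ be smooth over a scheme $T$, let $Z\subset X$ be a closed subscheme locally of finite presentation over $T$, and let $z\in Z$. Then $Z$ is smooth over $T$ at $z$ if and only if its ideal is generated near $z$ by functions whose differentials are linearly independent in $\Omega_{X/T}\otimes k(z)$.

Let $G\to S$ and $H\to S_0$ be smooth. By the criterion, $H$ is covered by charts on which $I=(t,f_1,\dots,f_n)$ and the $df_i$ are independent at every point of $H$. Form $Q$ as in §3.

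By (a), a point of $\operatorname{Spec}Q$ where $t=0$ lies over $H$. At such a point, the differentials $dr_i=df_i-t\,dx_i=df_i$ are independent. So $Q$ is smooth over $A$ there. It is also smooth where $t\neq0$, by (a).

Thus $Q$ is smooth over $A$, hence flat, and (b) gives $Q=B'$. These charts cover $\mathcal G_0$, and outside $\mathcal G_0$ smoothness follows from (2). ∎

## 5. Part (6)

By (4) and (5), $\mathcal G$ is a flat group scheme and $p$ is a homomorphism. By (c), $p$ is smooth and has sections Zariski locally on $H$. So it is surjective even as a map of Zariski sheaves. We must identify $K=\ker p$ with $V$.

**Coordinates.** Let $s\in S_0$, and take a good chart $U=\operatorname{Spec}B$ containing $e(s)$. Choose $a\in A$ with $s\in D(a)\subset e^{-1}(U)$, and invert $a$ in $A$ and $B$. The unit is then given by an $A$-algebra map $\varepsilon\colon B\to A$.

Since $H$ contains the unit of $G_0$, we have $\varepsilon(I)\subset tA$. Replacing $f_i$ by $f_i-\varepsilon(f_i)$ does not change it modulo $t$, so we may assume that $\varepsilon(f_i)=0$.

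By (c), over $\operatorname{Spec}A/tA$ we have
$$K=\operatorname{Spec}(A/tA)[x_1,\dots,x_n],\qquad x_i=f_i/t.$$
The unit of $K$ is the origin. Each $b\in B$ restricts on $K$ to the constant $\varepsilon(b)\bmod t$.

**The group law is addition.** Let $m$ and $\mu$ be the multiplications of $G$ and $\mathcal G$. Write $'$ and $''$ for the pullbacks of a function along the two projections. Choose an affine neighbourhood $W$ of $(e,e)(s)$ inside $(U\times_SU)\cap m^{-1}(U)$.

As $H$ is a subgroup, $m^*f_k$ vanishes on $W\cap(H\times_{S_0}H)$. Hence
$$m^*f_k=c_kt+\sum_i a_{ki}f_i'+\sum_i b_{ki}f_i''$$
for some $c_k,a_{ki},b_{ki}\in\mathcal O(W)$. Pull this back to the preimage of $W$ in $\mathcal G\times_S\mathcal G$. That scheme is flat over $S$, so we may cancel $t$:
$$\mu^*x_k=c_k+\sum_i a_{ki}x_i'+\sum_i b_{ki}x_i''.$$

The map $K\times_{S_0}K\to G\times_SG$ factors through the section $(e,e)$. Over a neighbourhood of $s$ it therefore lands in $W$, and all the coefficients restrict to functions on the base. So the law of $K$ has the form
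$$x'\cdot x''=c+ax'+bx'',$$
with a vector $c$ and matrices $a,b$ defined over the base. Since the origin is a two-sided unit, $c=0$ and $a=b=1$.

**The identification is canonical.** For $f\in I$, define
$$\lambda(f\otimes t^{-1})=\frac{f-\varepsilon(f)}{t}\bigg|_K.\tag{d}$$
If $f=b_0t+\sum b_if_i$, the right side equals $\sum\varepsilon(b_i)x_i$. So it is $B$-linear in $f$, with $B$ acting through $\varepsilon$, and it vanishes on $tB$. Since $e_0^*\mathcal C$ corresponds to the module $(I/tB)\otimes_{B,\varepsilon}A/tA$, formula (d) defines a linear map from $\mathcal E$ to the functions on $K$.

This map sends the generators $f_i\otimes t^{-1}$ of $\mathcal E$ to the coordinates $x_i$. These generators are therefore a basis, and $\lambda$ defines an isomorphism $K\to V$ over $\operatorname{Spec}A/tA$. It is a homomorphism, because the law of $K$ is addition in these coordinates.

Formula (d) does not involve the $f_i$. It is compatible with shrinking the chart and with multiplying $t$ by a unit of $A$. So the local isomorphisms glue to a canonical isomorphism $K\cong V$ over $S_0$.

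**The splitting.** Let $\widetilde H\subset G$ be a flat subgroup scheme with $\widetilde H_0=H$. Its inclusion belongs to $F(\widetilde H)$, so it lifts uniquely to a map $\sigma\colon\widetilde H\to\mathcal G$. This lift is a homomorphism, because $\mathcal G(T)\to G(T)$ is injective for the flat scheme $T=\widetilde H\times_S\widetilde H$. The restriction of $\sigma$ over $S_0$ is a section of $p$.

This completes the proof of the theorem. ∎

## 6. Two complements

### Part (3) fails without admissibility

Take $S=\operatorname{Spec}\mathbb Q[t]$ and $S_0=\{t=0\}$. Let
$$G=\operatorname{Spec}\mathbb Q[t,u^{\pm1},y]/\big(t(u^2-1)\big)\subset\mathbb G_{m,S}\times_S\mathbb G_{a,S}.$$
This is a subgroup scheme, since $tu^2=t$ and $tv^2=t$ imply $t(u/v)^2=t$.

We have $G_0=\mathbb G_m\times\mathbb G_a$ over $\mathbb Q$. The subgroup $H=\mathbb G_m\times\{0\}$ is connected and is cut out in $G_0$ by the non-zero-divisor $y$. So the hypotheses of (3), as stated in [MRR], hold.

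However, $u^2=1$ after inverting $t$. With $x=y/t$ we get
$$B'=\mathbb Q[t,u,x]/(u^2-1).$$
Thus $\mathcal G_0$ is the disjoint union of two affine lines.

### The action of $H$ on $V$

Keep the hypotheses of (6). Let $T$ be an $S_0$-scheme and $h\in H(T)$. Conjugation by $h$ on $G_0\times_{S_0}T$ fixes the unit and preserves $H\times_{S_0}T$. Since $H$ is flat, the formation of its ideal commutes with base change. So conjugation acts on $(e_0^*\mathcal C)_T$ and gives a linear automorphism $\operatorname{Ad}(h)$ of $V_T$, with trivial action on the twist.

**Proposition.** *For $g\in\mathcal G_0(T)$, conjugation by $g$ on $K_T\cong V_T$ equals $\operatorname{Ad}(p(g))$.*

*Proof.* It suffices to treat the universal point $\mathrm{id}\in\mathcal G_0(\mathcal G_0)$, which is the restriction of $\mathrm{id}\in\mathcal G(\mathcal G)$. The flat base change $\mathcal G\to S$ preserves the hypotheses, the Néron blowup and formula (d). So we may assume that $g$ is the restriction of a point $\tilde g\in\mathcal G(S)$.

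Let $\gamma$ be conjugation by $\pi(\tilde g)$ on $G$. It preserves $H$ and satisfies $\gamma\circ e=e$. For a local section $f$ of the ideal of $H$ near the unit, conjugation by $\tilde g$ therefore pulls back
$$\frac{f-e^*f}{t}\qquad\text{to}\qquad\frac{\gamma^*f-e^*\gamma^*f}{t}.$$
By (d), restricting to $K$ gives the assertion. ∎
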